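\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\dd{\mathrm{d}}
\newcommand\pp{\partial}
\newcommand\x{\bm{x}}
\newcommand\bc{\bm{c}}
\newcommand\bw{\bm{w}}
\newcommand\bv{\bm{v}}
\newcommand\bg{\bm{g}}
\newcommand\by{\bm{y}}
\newcommand\be{\bm{e}}
\newcommand\bmu{\bm{\mu}}
\newcommand\bs{\bm{\sigma}}
\newcommand\eps{\varepsilon}
\newcommand\cO{\mathcal{O}}
\newcommand\cH{\mathcal{H}}
\newcommand\cS{\mathcal{S}}
\newcommand\cM{\mathcal{M}}

\title{A uniformly accurate operator splitting scheme for arbitrarily stiff reaction-diffusion systems with detailed balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

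\begin{document}
\maketitle

\begin{abstract}
An operator splitting scheme for mass-action reaction-diffusion systems with detailed balance is proved to converge, at any prescribed order, with an error constant that does not depend on the speeds of the reactions. The network is arbitrary, its $M$ reactions may run on $M$ unrelated time scales, and the initial data may be far from chemical equilibrium. The estimate also holds inside the initial layers. Sequential splitting cannot exceed first order in this uniform sense, even with exact substeps. In the present scheme, pointwise reaction stages and scalar diffusion stages alternately minimize one convex functional. The scheme is uniquely solvable, positivity-preserving, conservative and unconditionally energy stable. The error analysis rests on new regularity estimates for the exact solution, which are uniform in all the rates. For every smooth positive initial datum, the error bound holds on a time interval independent of the rates, and it persists as long as the chemical potentials stay bounded in $C^2$. For spatially homogeneous kinetics, the error constant is independent of the length of the time interval as well.
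\end{abstract}

\section{Introduction}

This article is concerned with the numerical approximation of the reaction-diffusion system
\begin{equation}\label{RD}
\pp_t c_i=\nabla\cdot\big(D_i(c_i,\x)\nabla c_i\big)+\sum_{l=1}^M\sigma_i^l\big(k_l^+\bc^{\bm\alpha^l}-k_l^-\bc^{\bm\beta^l}\big),\qquad i=1,\ldots,N,
\end{equation}
generated by the reversible reactions
\[
\alpha_1^lX_1+\cdots+\alpha_N^lX_N\rightleftharpoons\beta_1^lX_1+\cdots+\beta_N^lX_N,\qquad l=1,\ldots,M.
\]
Here $\bs^l=\bm\beta^l-\bm\alpha^l\neq0$ and $\bc^{\bm\alpha}=\prod_ic_i^{\alpha_i}$. We assume detailed balance: for some $\bc^\infty\in(0,\infty)^N$,
\begin{equation}\label{DB}
k_l^+(\bc^\infty)^{\bm\alpha^l}=k_l^-(\bc^\infty)^{\bm\beta^l}=:k_l,\qquad l=1,\ldots,M.
\end{equation}
The vector $\bc^\infty$ fixes the equilibrium constants and the free energy. The numbers $k_l$, which we call the \emph{rates}, fix the speeds of the reactions. They often differ by many orders of magnitude, and this stiffness is the main obstacle to computing with \eqref{RD}.

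Operator splitting is attractive for \eqref{RD}, because the reaction stage is local in space and the diffusion stage decouples the species. Using the energetic variational formulation of \cite{WLLE}, C.~Liu, C.~Wang and Y.~Wang designed splitting schemes of first order \cite{LWW1} and second order \cite{LWW2} that preserve positivity and dissipate the free energy for every step size. An error estimate for the first order scheme, at fixed rates, was obtained in \cite{LWWW}. These results permit time steps much longer than the reaction times $1/k_l$. They leave open whether a solution computed with such steps is accurate.

There is reason for doubt. Strang splitting is known to lose an order in the stiff regime \cite{DM,Spo}. The classical stiff convergence theory \cite{HW} asks for a moderate one-sided Lipschitz constant or for a singular perturbation form with one small parameter, and a general network offers neither. Uniform high order accuracy has been proved for linear relaxation systems \cite{HS,MHY}, and for systems whose stiff part is linear \cite{CLT}, in each case with one relaxation parameter. For \eqref{RD} with one fast reaction between two species, a finite volume scheme was shown in \cite{EHO} to obey rate-independent bounds and to converge in the fast reaction limit. For a general nonlinear network, we are not aware of a rate-independent error estimate of any order. The regularity that such an estimate needs is missing too, since the uniform theory of relaxation and initial layers, as in \cite{GYY}, treats one fast scale.

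In this article, we construct for every temporal order $p$ a splitting scheme that retains the structural properties of \cite{LWW1,LWW2} and satisfies
\begin{equation}\label{intro-est}
\max_{0\le n\le N_t}\|\bc^n-\bc(t_n)\|_2\le C\big(N_t^{-p}+h^q\big),\qquad C\text{ independent of }(k_1,\ldots,k_M)\in(0,\infty)^M .
\end{equation}
Here $N_t$ is the total number of time steps, $h$ is the mesh size and $q$ is the spatial order; a mild relation between $N_t$ and $h$, not involving the rates, is imposed. No separation of scales, linear independence of the reactions or preparation of the data is required. The constant depends on the solution only through the initial datum and a bound on $\ln\bc$ in $C^2$ (Theorem~\ref{thm-main}). For every smooth positive datum, such a bound holds for all rates at once on a common time interval (Theorem~\ref{thm-life}). The number of steps needed for a given accuracy is therefore unaffected by stiffness.

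Three ideas lead to \eqref{intro-est}. First, when the reactions are ordered by speed, the distances to the nested partial equilibria satisfy a triangular system of differential inequalities. This yields regularity estimates that are uniform in the rates, and an explicit change of time in which the solution is uniformly smooth. Second, the reaction and diffusion stages are taken as alternating minimizations of one functional, so that each stage revises its earlier flux. Each pair of stages then gains one order regardless of the rates. Third, a step that would raise the free energy is replaced by a first order step. We show that this can only happen when the exact flux is so small that no accuracy is lost.

Several ingredients have precedents. The quadratic gradient structure is due to Mielke \cite{Mie}, and coupled variational schemes were studied in \cite{FOL}. Exchanging information between the stages underlies multi-implicit deferred correction \cite{BLM} and balanced splitting \cite{SGMS}. Stretched, diagonally dominant multistep stencils appear in \cite{GW}, a posteriori order reduction in \cite{CDL}, layer-adapted meshes in \cite{Lin}, and relative entropy estimates for \eqref{RD} in \cite{Fis}. The pointwise bounds in Theorem~\ref{thm-life} use the affine barrier construction of \cite{OAI}; Theorem~\ref{thm-main} does not depend on it.

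Section 2 recalls the variational formulation and shows the limitation of sequential splitting. Section 3 presents the scheme and the main theorems. The estimates for the exact solution are derived in Section 4, and the error estimate is proved in Section 5.

\section{Review of the variational formulation}

\subsection{Reaction-diffusion systems as gradient flows}
Let $\Omega=(0,1)^d$ with periodic boundary conditions. The coefficients $D_i$ are smooth and positive on $(0,\infty)\times\Omega$, and the initial datum $\bc^0$ is smooth and positive; all functions are periodic in $\x$. The free energy density, chemical potentials and affinities are
\[
F(\bc)=\sum_{i=1}^Nc_i\Big(\ln\frac{c_i}{c_i^\infty}-1\Big),\qquad \mu_i=\ln\frac{c_i}{c_i^\infty},\qquad a_l=\bs^l\cdot\bmu .
\]
Put $\lambda_l(\bmu)=\int_0^1e^{(\bm\alpha^l+\theta\bs^l)\cdot\bmu}\dd\theta>0$, and regard $\Lambda=\mathrm{diag}(c_i)$ and $\cM=\mathrm{diag}(D_i(c_i,\x)c_i)$ as functions of $\bmu$ and $\x$. By \eqref{DB}, system \eqref{RD} reads
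\begin{equation}\label{RDmu}
\Lambda\,\pp_t\bmu+\sum_{l=1}^Mk_l\lambda_la_l\,\bs^l=\bg,\qquad \bg:=\nabla\cdot(\cM\nabla\bmu).
\end{equation}

A \emph{flux} is a pair $J=(R,U)$, with a reaction block $R\in\mathbb R^M$ and a diffusion block $U\in\mathbb R^{N\times d}$. Let $\bs$ be the matrix with columns $\bs^l$, and set
\begin{gather*}
G\bmu=(\bs^{\rm T}\bmu,\nabla\bmu),\qquad G^*J=\bs R-\nabla\cdot U,\\
W(\bmu)=\mathrm{diag}(k_1\lambda_1,\ldots,k_M\lambda_M,\cM),\qquad K=\mathrm{diag}(k_1,\ldots,k_M,I).
\end{gather*}
Then \eqref{RDmu} and its energy-dissipation law take the form \cite{Mie}
\begin{equation}\label{GF}
\pp_t\bc=G^*\mathcal J,\qquad \mathcal J=-WG\bmu,\qquad \frac{\dd}{\dd t}\int_\Omega F(\bc)\,\dd\x=-\mathcal D,\qquad \mathcal D:=\int_\Omega G\bmu\cdot WG\bmu\,\dd\x .
\end{equation}
When $\bmu$ is bounded, the diagonal entries of $K^{-1}W$ lie between two positive constants.

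Unless stated otherwise, positive constants $C,\nu$ may depend on $d$, the network, $\bc^\infty$, the $D_i$, $\bc^0$, orders of derivatives, the parameters $p,q,b_j$ of the scheme, and the numbers $T,T_0,B$ of Section 3. \emph{They never depend on $k_1,\ldots,k_M$, $N_t$ or $h$.} We write $a\simeq b$ if $C^{-1}b\le a\le Cb$.

\subsection{Order reduction for sequential splitting}
The following elementary form of the order reduction in \cite{DM,Spo} shows that better substeps or a better temporal mesh cannot produce \eqref{intro-est} with $p>1$.

\begin{prop}\label{prop-barrier}
Consider $X_1\rightleftharpoons X_2$ with $k^\pm=k$, constant $D_1\ne D_2$, and $c_1^0=c_2^0=2+\cos2\pi x_1$. Approximate $\bc(T)$ by any composition of exact reaction flows and $N_t$ exact diffusion flows. The durations are nonnegative and may depend on $k$, and those of the diffusion flows sum to $T$. Then the $L^2$ error has lower limit at least $\nu/N_t$ as $k\to\infty$, where $\nu=\nu(D_1,D_2,T)>0$.
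\end{prop}

\begin{proof}
Write $4\pi^2D_{1,2}=\bar D\pm\hat D$, and let $\tau_j$ be the diffusion times. The reaction flow is the transition matrix of a stationary symmetric Markov chain $\xi(t)\in\{\pm1\}$, with $\mathbb E\,\xi(t)\xi(t')=e^{-2k|t-t'|}\ge0$. Thus, for suitable samples $\xi_j$ of the chain, the average of the two computed amplitudes of $\cos2\pi x_1$ is
\[
e^{-\bar DT}\,\mathbb E\cosh\Big(\hat D\sum_j\tau_j\xi_j\Big)\ge e^{-\bar DT}\Big(1+\frac{\hat D^2}{2}\sum_j\tau_j^2\Big)\ge e^{-\bar DT}\Big(1+\frac{\hat D^2T^2}{2N_t}\Big).
\]
The exact average is $e^{-\bar DT}\mathbb E\cosh(\hat D\int_0^T\xi)$. It tends to $e^{-\bar DT}$, since $|\int_0^T\xi|\le T$ and $\mathbb E(\int_0^T\xi)^2\le T/k$.
\end{proof}

\section{The uniformly accurate operator splitting scheme}

Fix a final time $T$, an integer $p\ge1$ and an even integer $q>d/2$.

\subsection{Temporal and spatial discretization}
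Put $k_0=1/T$ and introduce the stretched time
\begin{equation}\label{stretch}
s(t)=\frac1\Sigma\sum_{l=0}^M\Big(\frac\pi2+\arctan\ln(k_lt)\Big),
\end{equation}
where $\Sigma\in[\pi/2,(M+1)\pi]$ is determined by $s(T)=1$. The inverse function $t(s)$ maps $[0,1]$ onto $[0,T]$, with derivative
\begin{equation}\label{zeta}
\dot t=t\zeta,\qquad \zeta=\Sigma\Big(\sum_{l=0}^M\frac1{1+\ln^2(k_lt)}\Big)^{-1}.
\end{equation}
Each function $t(1+\ln^2(k_lt))$ has derivative $(1+\ln(k_lt))^2\ge0$. Hence $\dot t$ is nondecreasing, and $\dot t\le\Sigma T$. We set $\eps=1/N_t$, $s_n=n\eps$, $t_n=t(s_n)$ and $\tau_n=\eps\,\dot t(s_n)$, so that
\begin{equation}\label{tau}
0<\tau_1\le\cdots\le\tau_{N_t}\le C\eps .
\end{equation}
Note that $\tau_{N_t}\simeq T/N_t$, so the products $k_l\tau_n$ can be arbitrarily large.

Next, choose real numbers $b_1,\ldots,b_L$ such that
\begin{equation}\label{bj}
\int_0^1Q(y)\,\dd y=Q(0)+\sum_{j=1}^Lb_jQ(j)\quad\text{for all polynomials of degree}<p,\qquad \sum_{j=1}^L|b_j|\le\frac12 .
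\end{equation}
In particular $\sum_jb_j=0$. For $p=2$ one may take $(b_1,b_2,b_3)=(-\frac14,0,\frac14)$. For general $p$, let $\ell_1,\ldots,\ell_p$ be the Lagrange basis for the nodes $1,\ldots,p$. Put $b_{iL_0}=\int_0^1(\ell_i(y/L_0)-\ell_i(0))\,\dd y$, and let the other $b_j$ vanish. The first condition holds by interpolation. The second holds for a large integer $L_0$, since $b_{iL_0}=O(1/L_0)$.

In space we use a uniform grid with $1/h\in\mathbb N$. Concentrations and reaction blocks live at the nodes, and diffusion blocks at the staggered points. Let $\nabla_h$ and $\mathcal A_h$ be the centered difference and interpolation of order $q$ from nodes to staggered points, and let $\nabla_h\cdot$ be the negative adjoint of $\nabla_h$. These define $G_h$ and its adjoint $G_h^*$. The weight $W_h(\bmu)$ is $W(\bmu)$ with $\cM$ evaluated at $\mathcal A_h\bmu$. We denote the discrete $L^2$ inner product and norm by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$. For a positive diagonal weight $V$, we write
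\[
\|J\|_V^2=\langle J,V^{-1}J\rangle,\qquad\text{and}\qquad \mathcal F_h(\bc)=\langle F(\bc),1\rangle .
\]

\subsection{The reaction and diffusion stages}
The scheme advances concentrations $\bc^n$ and fluxes $P^n$. It needs no starting procedure: we put $\bc^n=\bc^0$ and $P^n=0$ for $n\le0$. With $\bmu^n=\bmu(\bc^n)$, one time step has three parts.

\medskip\noindent
{\bf Step 1 (mobility and correction).} Compute
\begin{equation}\label{step1}
\hat\bmu^{n+1}=\sum_{j=1}^p(-1)^{j-1}\binom pj\bmu^{n+1-j},\qquad V^{n+1}=\tau_{n+1}W_h(\hat\bmu^{n+1}),\qquad A^{n+1}=\sum_{j=1}^Lb_jP^{n+1-j},
\end{equation}
and set $V=V^{n+1}$, $A=A^{n+1}$.

\medskip\noindent
{\bf Step 2 (sweep).} Consider the functional
\begin{equation}\label{Phi}
\Phi(J)=\mathcal F_h(\bc^n+G_h^*J)+\tfrac12\|J-A\|_V^2 .
\end{equation}
Start from $J^{(0)}=0$. For $r=1,\ldots,2p+1$, obtain $J^{(r)}$ from $J^{(r-1)}$ by minimizing $\Phi$ over one block, called the \emph{active} block, with the other block frozen. The active block is $R$ for odd $r$ (reaction stage) and $U$ for even $r$ (diffusion stage). With $\bc^{(r)}=\bc^n+G_h^*J^{(r)}$, the stage equation is
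\begin{equation}\label{stage}
J^{(r)}-A=-VG_h\bmu(\bc^{(r)})\qquad\text{in the active block}.
\end{equation}

\medskip\noindent
{\bf Step 3 (update).} If $\mathcal F_h(\bc^{(2p+1)})>\mathcal F_h(\bc^n)$, repeat Step 2 once with $A=0$. Then set
\[
\bc^{n+1}=\bc^{(2p+1)},\qquad P^{n+1}=J^{(2p+1)}-A .
\]

A reaction stage is an $M$-dimensional convex problem at each node. A diffusion stage is a scalar elliptic problem for each species. For $p=2$, a sweep consists of three reaction stages and two diffusion stages.

\begin{thm}\label{thm-structure}
For all rates, $N_t$ and $h$, every stage has a unique solution, and its concentrations are positive. If $\bv\in\ker\bs^{\rm T}$, then $\langle\bv\cdot\bc^{n+1},1\rangle=\langle\bv\cdot\bc^n,1\rangle$. Moreover, $\mathcal F_h(\bc^{n+1})\le\mathcal F_h(\bc^n)$.
\end{thm}

\begin{proof}
Suppose that $\bc^{(r-1)}>0$. As a function of the active block, $\Phi$ is continuous, strictly convex and coercive on the closed convex set where $\bc^n+G_h^*J\ge0$. It has a unique minimizer there. If a concentration vanished at the minimizer, the derivative of $\Phi$ in the direction of $J^{(r-1)}$ would be $-\infty$, which is impossible. Hence $\bc^{(r)}>0$, and the minimizer is characterized by \eqref{stage}. Conservation follows from the form of $G_h^*$. No stage increases $\Phi$, so
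\begin{equation}\label{monotone}
\mathcal F_h(\bc^{(2p+1)})+\tfrac12\|J^{(2p+1)}-A\|_V^2\le\mathcal F_h(\bc^n)+\tfrac12\|A\|_V^2 .
\end{equation}
The sweep with $A=0$ therefore never raises the free energy.
\end{proof}

\subsection{The uniform error estimate}
We consider solutions that satisfy
\begin{equation}\label{H}
\bc\text{ is smooth and positive on }[0,T_0]\times\Omega,\qquad \sup_{0\le t\le T_0}\|\bmu(t)\|_{C^2(\Omega)}\le B .
\end{equation}
No bound on time derivatives is assumed. In general, $\pp_t\bc(0)$ is of size $\max_lk_l$.

\begin{thm}\label{thm-main}
Let $0<T<T_0$ and $B>0$. There are $\delta_0,C>0$ with the following property. For every $(k_1,\ldots,k_M)\in(0,\infty)^M$ for which \eqref{H} holds, and for all $N_t$ and $h$ with
\begin{equation}\label{meshcond}
N_t^{-p}+h^q\le\delta_0h^{d/2},
\end{equation}
the numerical solution satisfies
\[
\max_{0\le n\le N_t}\|\bc^n-\bc(t_n)\|_2\le C\big(N_t^{-p}+h^q\big).
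\]
\end{thm}

Condition \eqref{meshcond} comes from an inverse inequality. For $p=q=2$ and $d\le3$, it holds along $N_t\simeq1/h$ once $h$ is small. The next theorem supplies \eqref{H} for all rates simultaneously.

\begin{thm}\label{thm-life}
{\rm(a)} For every smooth positive $\bc^0$, there are $T_0,B>0$ such that \eqref{H} holds for all rates.

{\rm(b)} Let $T_0>0$, a constant state $\tilde\bc^0\in(0,\infty)^N$ and an integer $m>d/2+3$ be given. There is a $B$ such that \eqref{H} holds for all rates and all smooth $\bc^0$ in a fixed $H^m$ neighborhood of $\tilde\bc^0$.
\end{thm}

\begin{cor}\label{cor-ode}
Let $\bc^0$ be constant, so that \eqref{RD} is the system of reaction kinetics. There are $C$ and $N_*$, independent of the rates and of $T$, such that $\max_n|\bc^n-\bc(t_n)|\le CN_t^{-p}$ for $N_t\ge N_*$.
\end{cor}

\begin{proof}
All diffusion blocks vanish, and the numerical solution does not depend on $h$. The substitution $(t,k_l)\mapsto(t/T,Tk_l)$ preserves both the kinetics and the scheme, so we may take $T=1$. Apply Theorem~\ref{thm-life}(b) with $T_0=2$, and Theorem~\ref{thm-main} with $1/h=\lceil N_t^{p/q}\rceil$.
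\end{proof}

\section{Rate-independent estimates for the exact solution}

\subsection{Reaction kinetics}
The energy-dissipation law controls $k_la_l^2$. The following lemma controls the much larger quantities $k_l|a_l|$, and it is the basis of the whole analysis.

\begin{lem}\label{lem-cascade}
Let $\bmu,\bw\in C^1([t_*,t^*];\mathbb R^N)$ satisfy $|\bmu|\le B_0$ and
\begin{equation}\label{lin}
\Lambda(\bmu)\bw'+\sum_{l=1}^Mk_l\lambda_l(\bmu)(\bs^l\cdot\bw)\,\bs^l=\bg
\end{equation}
for some function $\bg$. There are $C,\nu>0$, depending only on the network, $\bc^\infty$ and $B_0$, such that
\begin{equation}\label{cascade}
|\bw'(t)|+\sum_lk_l|\bs^l\cdot\bw(t)|\le C\Big(\kappa(t-t_*)|\bw(t_*)|+\tilde g(t)+\int_{t_*}^t\kappa(t-t')\tilde g(t')\,\dd t'\Big),
\end{equation}
where $\kappa(t)=\sum_{l=1}^Mk_le^{-\nu k_lt}$ and $\tilde g=|\bg|+|\bmu'||\bw|$. If $\bw=\bmu$, the estimate holds with $\tilde g=|\bg|$.
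\end{lem}

The kernel satisfies $\int_0^\infty\kappa=M/\nu$ and $t\kappa(t)\le C$, whatever the rates are.

\begin{proof}
Number the reactions so that $k_1\ge\cdots\ge k_M$. There are finitely many orderings, so this does not affect the constants. Fix $l$, and let the columns of $\Pi$ be an orthonormal basis of $S_l=\mathrm{span}(\bs^1,\ldots,\bs^l)$. Then $|\Pi^{\rm T}\bw|^2\simeq\sum_{j\le l}(\bs^j\cdot\bw)^2$. We construct functions $Y_l\simeq|\Pi^{\rm T}\bw|$ with
\begin{equation}\label{triangular}
\tfrac12(Y_l^2)'\le-2\nu k_lY_l^2+CY_l\Big(\sum_{j>l}k_jY_j+\tilde g\Big).
\end{equation}

In the general case, put $\bv=\Pi^{\rm T}\bw$, $Q=(\Pi^{\rm T}\Lambda^{-1}\Pi)^{-1}$ and $Y_l^2=\bv\cdot Q\bv$. For $j\le l$ we have $\bs^j=\Pi\Pi^{\rm T}\bs^j$, and hence $\bv\cdot Q\Pi^{\rm T}\Lambda^{-1}\bs^j=\bs^j\cdot\bw$. Equation \eqref{lin} gives
\[
\bv\cdot Q\bv'\le-\sum_{j\le l}k_j\lambda_j(\bs^j\cdot\bw)^2+C|\bv|\Big(\sum_{j>l}k_j|\bs^j\cdot\bw|+|\bg|\Big).
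\]
Since $|Q'|\le C|\bmu'|$, $|\bs^j\cdot\bw|\le CY_j$, and $k_j\ge k_l$ for $j\le l$, we obtain \eqref{triangular}.

If $\bw=\bmu$, let $\hat\bc$ minimize $F$ over $(\bc+S_l)\cap[0,\infty)^N$. This point is positive, by the argument in Theorem~\ref{thm-structure}, and it is characterized by $\hat\bmu:=\bmu(\hat\bc)\perp S_l$. By the implicit function theorem it depends smoothly on $\bc$, so it stays in a compact subset of $(0,\infty)^N$. Put $Y_l^2=F(\bc)-F(\hat\bc)$. As $\hat\bmu\cdot(\bc-\hat\bc)=0$, we have
\[
Y_l^2\simeq|\bc-\hat\bc|^2\simeq(\bmu-\hat\bmu)\cdot(\bc-\hat\bc)\le|\Pi^{\rm T}\bmu|\,|\bc-\hat\bc| .
\]
Also $|\Pi^{\rm T}\bmu|=|\Pi^{\rm T}(\bmu-\hat\bmu)|\le C|\bc-\hat\bc|$. Thus $Y_l\simeq|\Pi^{\rm T}\bmu|\simeq|\bmu-\hat\bmu|$. Since $\hat\bc'-\bc'\in S_l$,
\[
(Y_l^2)'=(\bmu-\hat\bmu)\cdot\bc'=-\sum_{j\le l}k_j\lambda_ja_j^2+(\bmu-\hat\bmu)\cdot\Big(\bg-\sum_{j>l}k_j\lambda_ja_j\bs^j\Big).
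\]
This gives \eqref{triangular} with $\tilde g=|\bg|$.

In either case, integration of \eqref{triangular} yields
\[
k_lY_l(t)\le Ck_le^{-2\nu k_l(t-t_*)}|\bw(t_*)|+C\int_{t_*}^tk_le^{-2\nu k_l(t-t')}\Big(\sum_{j>l}k_jY_j+\tilde g\Big)(t')\,\dd t' .
\]
For $j>l$ we have $k_j\le k_l$, so that
\[
\int_0^tk_le^{-2\nu k_l(t-t')}e^{-\nu k_jt'}\dd t'\le\nu^{-1}e^{-\nu k_jt}.
\]
Induction from $l=M$ down to $l=1$ now bounds each $k_lY_l$ by the right side of \eqref{cascade}. The bound for $\bw'$ follows from \eqref{lin}.
\end{proof}

We apply the case $\bw=\bmu$ to \eqref{RDmu} at each point $\x$. If $|\bmu|\le B_0$ and $|\bg|\le\bar g$, then
\begin{equation}\label{omega}
|\pp_t\bmu|+\sum_lk_l|a_l|\le\omega(t):=C(\bar g+\kappa(t)),\qquad \int_0^t\omega\le C(1+\bar gt),
\end{equation}
where $C$ depends only on the network, $\bc^\infty$ and $B_0$.

To obtain $B_0$ in Theorem~\ref{thm-life}, we use the following result. See \cite{Cra} for a related construction of invariant regions.

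\begin{prop}[{\cite[Section 2]{OAI}; see also \cite[Proposition 3.5]{LNWH}}]\label{prop-affine}
Let $E:[-1,1]^N\to(0,\infty)$ be any function. There are finitely many slopes $\bm n_j\in[-1,1]^N$, real functions $\varphi_j(z)$ and a number $z_0\in(0,1)$ with the following property. If $0<z<z_0$, $\by\in[-1,1]^N$, and the index $j$ minimizes $\bm n_j\cdot\bc+\varphi_j(z)$ at $\bc=(z^{y_1},\ldots,z^{y_N})$, then $|\by-\bm n_j|_\infty<E(\bm n_j)$.
\end{prop}

\begin{lem}\label{lem-box}
For every compact $\mathcal K\subset(0,\infty)^N$ there are $B_0,\delta_1>0$, independent of the rates, such that every positive solution of $\bc'=\bg-\sum_lk_l\lambda_la_l\bs^l$ with $\bc(0)\in\mathcal K$ satisfies $|\bmu(t)|\le B_0$ as long as $\int_0^t|\bg|\le\delta_1$.
\end{lem}

\begin{proof}
We follow the barrier argument of \cite{OAI}, and observe that under detailed balance each reaction has the right sign separately. Let $\bv$ range over the coordinate vectors and the $\bs^l$. Apply Proposition~\ref{prop-affine} with
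\[
E(\bm n)=\min\Big(\{\tfrac12\}\cup\Big\{\frac{|\bm n\cdot\bv|}{2|\bv|_1}:\ \bm n\cdot\bv\ne0\Big\}\Big).
\]
There is then $\theta\in(0,1)$, independent of $z$, such that for every minimizing index $j$ with $\bm n_j\cdot\bv\ne0$, the number $\by\cdot\bv$ has the sign of $\bm n_j\cdot\bv$ and modulus at least $\theta$. Fix $z$ so small that $\theta|\ln z|$ exceeds every $|\bs^l\cdot\ln\bc^\infty|$, and exceeds every $|\ln c_i|$ on $\mathcal K$. Put $\Psi(\bc)=\min_j(\bm n_j\cdot\bc+\varphi_j(z))$.

In the box $[z,1/z]^N$ we have $a_l=(\bs^l\cdot\by)\ln z-\bs^l\cdot\ln\bc^\infty$. Hence $a_l\,\bm n_j\cdot\bs^l\le0$ for every minimizing index $j$. It follows that $\frac{\dd}{\dd t}\Psi(\bc)\ge-\sqrt N|\bg|$ almost everywhere, while $\bc$ remains in the box.

On $\mathcal K$ the minimizing slopes vanish, so $\Psi$ equals its global maximum $\Psi_*$ there. On the boundary of the box, $|\by|_\infty=1>E(0)$. No zero slope is minimizing there, and so $\Psi<\Psi_*$. By compactness, $\Psi\le\Psi_*-2\sqrt N\delta_1$ on that boundary for some $\delta_1>0$. The solution cannot reach it while $\int_0^t|\bg|\le\delta_1$.
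\end{proof}

\subsection{Reaction-diffusion systems}
We use the Moser estimates for products and compositions, together with the commutator estimate
\begin{equation}\label{moser}
\|[\pp^\gamma,u]v\|_{L^2}\le C\big(\|\nabla u\|_{L^\infty}\|v\|_{H^{m-1}}+\|u\|_{H^m}\|v\|_{L^\infty}\big),\qquad 1\le|\gamma|\le m;
\end{equation}
see \cite[Chapter 13]{Tay}. The symbol $\pp^\gamma$ always denotes a spatial derivative.

\begin{lem}\label{lem-sobolev}
Let $\bc$ be a smooth positive solution on $[0,T_1]$. Suppose that $\|\bmu(t)\|_{C^1}\le B_1$ and $|\pp_t\bmu|+\sum_lk_l|a_l|\le\omega(t)$, where $\int_0^{T_1}(1+\omega)\le B_1$. Then, for every $m$, $\sup_t\|\bmu(t)\|_{H^m}$ is bounded in terms of $m$, $B_1$ and $\|\bmu(0)\|_{H^m}$, independently of the rates.
\end{lem}

\begin{proof}
Put
\[
E_m=1+\|\bmu\|_{H^m},\qquad Z_m=\|\pp_t\bmu\|_{H^m}+\sum_lk_l\|a_l\|_{H^m},\qquad Z_{-1}=0.
\]
We show by induction that $\sup_tE_m+\int_0^{T_1}Z_{m-1}\le C$. The case $m=0$ is clear. Let $m\ge1$, and assume the bound for $m-1$.

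The function $\bw=\pp^\gamma\bmu$ solves \eqref{lin} with right side $\nabla\cdot\pp^\gamma(\cM\nabla\bmu)-\Gamma_\gamma$, where
\[
\Gamma_\gamma=[\pp^\gamma,\Lambda]\pp_t\bmu+\sum_lk_l\bs^l[\pp^\gamma,\lambda_l]a_l .
\]
By \eqref{moser}, for $|\gamma|\le j$,
\begin{equation}\label{comm}
\|\Gamma_\gamma\|_{L^2}\le C(Z_{j-1}+\omega E_j),\qquad \|[\pp^\gamma,\cM]\nabla\bmu\|_{L^2}\le CE_j .
\end{equation}
Test the equation with $\bw$, discard the nonnegative reaction term, and sum over $|\gamma|\le m$. The quantity $y=1+\sum_{|\gamma|\le m}\int_\Omega\pp^\gamma\bmu\cdot\Lambda\pp^\gamma\bmu\simeq E_m^2$ then satisfies
\begin{equation}\label{Hm}
y'+\nu E_{m+1}^2\le C(1+\omega)y+CZ_{m-1}E_m .
\end{equation}

To control $Z_{m-1}$ on an interval $I=[t_*,t^*]$, apply Lemma~\ref{lem-cascade} at each $\x$, with $|\gamma|\le m-1$. By \eqref{comm},
\[
\|\tilde g\|_{L^2}\le C(E_{m+1}+Z_{m-2}+\omega E_{m-1}).
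\]
Take the $L^2$ norm of \eqref{cascade} using Minkowski's inequality, and integrate over $I$. With the induction hypothesis, this gives
\begin{equation}\label{Zm}
\int_IZ_{m-1}\le C+C\int_IE_{m+1}\le C+C|I|^{1/2}X,\qquad X^2:=\sup_IE_m^2+\int_IE_{m+1}^2 .
\end{equation}
Gronwall's inequality in \eqref{Hm} now yields
\[
X^2\le CE_m(t_*)^2+CX+C|I|^{1/2}X^2 .
\]
Thus $X\le CE_m(t_*)$ whenever $|I|$ is less than a fixed constant. A bounded number of such intervals covers $[0,T_1]$. This bounds $E_m$, and \eqref{Zm} bounds $\int Z_{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-life}]
For fixed rates, the local theory of quasilinear parabolic systems \cite[Chapter 15]{Tay} provides a unique smooth solution $\bmu$ of \eqref{RDmu}. By \eqref{omega} and Lemma~\ref{lem-sobolev}, it continues as long as $\|\bmu\|_{C^2}$ is bounded. Fix $m>d/2+3$.

(a) Suppose that $\|\bmu\|_{C^3}\le B$ on $[0,T_1]$, with $T_1\le T_0\le1$. Then $\|\bg\|_{C^1}\le\bar g(B)$. We require that $T_0\,\bar g(B)\le\min(1,\delta_1)$, where $\delta_1$ comes from Lemma~\ref{lem-box} with $\mathcal K$ the range of $\bc^0$. Then $|\bmu|\le B_0$, and \eqref{omega} bounds $\int_0^{T_1}\omega$ independently of $B$.

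For $\bw=\pp_{x_j}\bmu$ we have
\[
\pp_t(\Lambda\bw)+\sum_lk_l\lambda_l(\bs^l\cdot\bw)\bs^l=\pp_{x_j}\bg-\sum_lk_la_l(\nabla_{\bmu}\lambda_l\cdot\bw)\bs^l .
\]
Hence $\pp_t(\bw\cdot\Lambda\bw)\le C\omega|\bw|^2+2\bar g|\bw|$, and $\|\bmu\|_{C^1}$ is bounded independently of $B$. Lemma~\ref{lem-sobolev} and Sobolev embedding give $\|\bmu\|_{C^3}\le B_*$ on $[0,T_1]$. Here $B_*\ge\|\bmu(0)\|_{C^3}$ is independent of $B$ and of the rates. Choose $B=2B_*$, and then $T_0$ as required above. A continuity argument proves the claim.

(b) Let $\tilde\bc$ be the spatially constant solution starting from $\tilde\bc^0$. By Lemma~\ref{lem-box} it is global, with $|\tilde\bmu|\le B_0$. Put $B=B_0+2$. As long as $t\le T_0$ and $\|\bmu\|_{C^2}\le B$, both solutions satisfy \eqref{omega}, and $\|\bmu\|_{H^m}\le C$. With $\bv=\bmu-\tilde\bmu$ and $\be=\bc-\tilde\bc$,
\[
\frac{\dd}{\dd t}\int_\Omega\big(F(\bc)-F(\tilde\bc)-\tilde\bmu\cdot\be\big)=\int_\Omega\bv\cdot\pp_t\be+\int_\Omega(\bv-\tilde\Lambda^{-1}\be)\cdot\pp_t\tilde\bc .
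\]
The last integral is at most $C\omega\|\bv\|_{L^2}^2$. In the first one, diffusion makes a nonpositive contribution. The reactions contribute the integral of
\[
-\sum_lk_l\lambda_l(\bs^l\cdot\bv)^2-\sum_lk_l\tilde a_l(\lambda_l-\tilde\lambda_l)(\bs^l\cdot\bv)\le C\omega|\bv|^2 .
\]
Hence $\|\bv(t)\|_{L^2}\le C\|\bv(0)\|_{L^2}$. For a small enough neighborhood, interpolation with the $H^m$ bound gives $\|\bv\|_{C^2}\le1$. Then $\|\bmu\|_{C^2}\le B-1$, and continuity finishes the proof.
\end{proof}

\subsection{Regularity in the stretched time}
From now on \eqref{H} is assumed, with $T<T_0$. We regard the solution as a function of $s\in(0,1]$, and introduce the flux per unit $s$ and its normalization,
\[
f=\dot t\,\mathcal J,\qquad \phi=(\dot tK)^{-1/2}f .
\]
For $s\le0$ we set $\bc=\bc^0$, $\dot t=0$ and $f=\phi=0$.

\begin{thm}\label{thm-reg}
The extended function $\bmu$ is smooth in $s\in(-\infty,1]$, and $\pp_s\bc=G^*f$. For all $j$ and $\gamma$,
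\begin{equation}\label{reg}
|\pp_s^j\bmu|+|\pp^\gamma\bmu|+|\pp^\gamma\phi|\le C .
\end{equation}
Moreover, for $0<s\le1$ and $0\le y\le1$,
\begin{equation}\label{fluxvar}
\big\|(\dot t(s)K)^{-1/2}\big(f(s)-f(s-y)\big)\big\|_{L^2}\le Cy^{1/2}\big(\|\phi(s)\|_{L^2}+y^p\big).
\end{equation}
\end{thm}

Estimate \eqref{fluxvar} says that the flux varies slowly relative to its own size, unless it is negligible. It will be used to analyze the repeated sweep in Step 3.

\begin{proof}
Let $\vartheta=t\pp_t$, so that $\pp_s=\zeta\vartheta$. By \eqref{H}, estimate \eqref{omega} holds with $\bar g\le C$. By Lemma~\ref{lem-sobolev}, all spatial derivatives of $\bmu$ are bounded.

\emph{Derivatives in $\ln t$.} We claim that, on $(0,T_0]\times\Omega$,
\begin{equation}\label{logreg}
|\vartheta^{j+1}\pp^\gamma\bmu|+\sum_ltk_l|\vartheta^j\pp^\gamma a_l|\le C\qquad\text{for all }j\ge0\text{ and all }\gamma .
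\end{equation}
We use induction on $j$ and, for fixed $j$, on $|\gamma|$. In particular, $\vartheta^i\pp^{\gamma'}\bmu$ is already bounded for $i\le j$ and all $\gamma'$. Apply $\vartheta^j\pp^\gamma$ to
\[
\Lambda\vartheta\bmu+\sum_l(tk_l\lambda_l)a_l\bs^l=t\bg .
\]
The right side stays bounded. By the induction hypothesis, so does every term in which a derivative falls on $\Lambda$ or on $tk_l\lambda_l$. Hence $\bw=\vartheta^j\pp^\gamma\bmu$ is a bounded solution of \eqref{lin} with a right side of size $C/t$. Also $|\pp_t\bmu|\le\omega\le C/t$. Lemma~\ref{lem-cascade} on $[t/2,t]$ gives \eqref{logreg}.

\emph{Smallness away from the time scales.} Put $\rho(t)=\sum_{l=0}^Me^{-|\ln(k_lt)|}$. This function changes by at most a factor $e$ over a unit interval of $\ln t$, and it tends to zero as $t\to0$. From \eqref{omega} and \eqref{zeta}, for every $\eta>0$,
\begin{equation}\label{rho}
t\omega\le C\rho,\qquad t\le C\rho,\qquad C^{-1}\le\zeta\le C_\eta\rho^{-\eta},\qquad |\vartheta^j\zeta|\le C\zeta .
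\end{equation}
We use the following consequence of the Landau--Kolmogorov and Gagliardo--Nirenberg inequalities. Suppose a function and all its derivatives are bounded on an interval of fixed length, or on $\Omega$. Then each derivative is bounded by $C_\eta$ times the power $1-\eta$ of the norm of the function. On an interval this is the supremum norm, and the values may lie in a Hilbert space. On $\Omega$ it may be the $L^2$ norm.

Since $|\vartheta\bmu|\le C\rho$, interpolation on $[\ln t-1,\ln t]$ gives $|\vartheta^j\bmu|\le C\rho^{1/2}$ for $j\ge1$. By \eqref{rho},
\[
|\pp_s^j\bmu|\le C\zeta^j\rho^{1/2}\le C\rho^{1/4},\qquad j\ge1.
\]
These derivatives are bounded and vanish as $s\to0$. The extension is therefore smooth, and $\pp_s\bc=G^*f$ follows from \eqref{GF}.

Next put $\psi=t^{1/2}K^{-1/2}\mathcal J$, so that $\phi=\zeta^{1/2}\psi$. Its components are $-(tk_l)^{1/2}\lambda_la_l$ and $-t^{1/2}\cM\nabla\bmu$. Both $\vartheta^j\pp^\gamma a_l$ and $tk_l\vartheta^j\pp^\gamma a_l$ are bounded, and hence so is $(tk_l)^{1/2}\vartheta^j\pp^\gamma a_l$. Thus all $\vartheta^j\pp^\gamma\psi$ are bounded. Also $|\psi|^2\le C\rho$. Interpolation on $\Omega$ gives $|\pp^\gamma\psi|\le C\rho^{1/4}$, which completes \eqref{reg}. We also see that $\phi\to0$ as $s\to0$.

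\emph{Relative variation of the flux.} By \eqref{GF},
\[
\frac{\dd\mathcal D}{\dd t}=\int_\Omega G\bmu\cdot(\pp_tW)G\bmu-2\int_\Omega\pp_t\bmu\cdot\pp_t\bc\le C\omega\,\mathcal D .
\]
Since $\|\psi\|_{L^2}^2\simeq t\mathcal D$, it follows that $\|\psi(t')\|_{L^2}\le C\|\psi(t)\|_{L^2}$ for $t\le T$ and $t\le t'\le tT_0/T$. This interval has fixed length in $\ln t$, so interpolation gives $\|\vartheta\psi(t)\|_{L^2}\le C_\eta\|\psi(t)\|_{L^2}^{1-\eta}$.

Put $\Theta=\|\phi\|_{L^2}$. We combine the last estimate with \eqref{rho}, $\|\psi\|_{L^2}^2\le C\rho$ and $\|\psi\|_{L^2}\le C\Theta$. For every $\eta\in(0,1)$, we obtain
\[
\|\pp_s\phi\|_{L^2}+\|(\dot tK)^{-1/2}\pp_sf\|_{L^2}\le C\zeta^{3/2}\big(\|\psi\|_{L^2}+\|\vartheta\psi\|_{L^2}\big)\le C_\eta\Theta^{1-\eta}.
\]
Take $\eta=1/(2p)$. Then $\Theta^\eta$ is Lipschitz on $(-\infty,1]$, so that $\Theta_*:=\sup_{[s-y,s]}\Theta\le C(\Theta(s)+y^{2p})$. As $\dot t$ is nondecreasing, the left side of \eqref{fluxvar} is at most
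\[
Cy\,\Theta_*^{1-\eta}=Cy^{1/2}(y^p)^\eta\,\Theta_*^{1-\eta}\le Cy^{1/2}(y^p+\Theta_*).
\]
This proves \eqref{fluxvar}.
\end{proof}

\section{The convergence analysis}

Let $\delta=\eps^p+h^q$. By \eqref{meshcond}, we may assume that $\eps$ is as small as needed. For all integers $n\le N_t$, with $\tau_n=0$ if $n\le0$, we introduce the exact quantities
\[
\bar\bc^n=\bc|_{s=n\eps},\qquad \bar\bmu^n=\bmu(\bar\bc^n),\qquad \bar V^n=\tau_nW_h(\bar\bmu^n),\qquad \bar P^n=-\bar V^nG_h\bar\bmu^n .
\]
These are defined on all of $\Omega$, because difference operators also act on smooth periodic functions. Uniformly in $h$, the differences are bounded from $C^{m+1}$ to $C^m$. We write $v=\cO(a)$ if $\|v\|_{C^m(\Omega)}\le C_ma$ for every $m$.

Fix $0\le n<N_t$. We omit the index $n+1$ from $\bar\bc,\bar\bmu,\bar V,\bar P$ and $\tau$, and put
\[
\bar A=\sum_{j=1}^Lb_j\bar P^{n+1-j},\qquad \bar J=\bar P+\bar A .
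\]

\subsection{Consistency estimates}

\begin{lem}\label{lem-cons}
We have
\begin{align}
\|\bar\bc^{n+1}-\bar\bc^n-G_h^*\bar J\|_\infty&\le C\eps\delta,\label{trunc}\\
\|\bar A\|_{\bar V}&\le C\eps^{1/2}\big(\|\bar P\|_{\bar V}+\delta\big).\label{anchor}
\end{align}
\end{lem}

\begin{proof}
The reaction block of $\bar P^j-\eps f(s_j)$ is zero, and its diffusion block is $\cO(\tau_jh^q)$. The diffusion block of $\eps f(s_j)$ is $\cO(\tau_j)$. Therefore $G_h^*\bar P^j=\eps\,\pp_s\bc(s_j)+\cO(\eps h^q)$. Apply \eqref{bj} to the Taylor polynomial of $y\mapsto\pp_s\bc(s_{n+1}-y\eps)$, and bound the remainder by \eqref{reg}. This proves \eqref{trunc}.

For $0\le j\le L$, put $v_j=(\dot t(s_{n+1})K)^{-1/2}f(s_{n+1-j})$. By \eqref{tau} and \eqref{reg},
\[
v_j=\cO(1),\qquad (\tau K)^{-1/2}\bar P^{n+1-j}=\eps^{1/2}\big(v_j+\cO(h^q)\big).
\]
If $v=\cO(1)$, the periodic trapezoidal rule integrates $|v|^2$ with error at most $Ch^{2q}$. Hence $\big|\|v\|_2-\|v\|_{L^2}\big|\le Ch^q$. Using $\bar V\simeq\tau K$, $\sum_jb_j=0$ and \eqref{fluxvar}, we find
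\[
\|\bar A\|_{\bar V}\le C\eps^{1/2}\big(\max_j\|v_j-v_0\|_{L^2}+h^q\big)\le C\eps^{1/2}\big(\eps^{1/2}\|v_0\|_{L^2}+\delta\big).
\]
Since $\eps^{1/2}\|v_0\|_{L^2}\le C(\|\bar P\|_{\bar V}+h^q)$, this is \eqref{anchor}.
\end{proof}

The next lemma constructs a smooth approximate sweep $\bar J+X^{(r)}$. It shows that the sweep approaches $\bar J$ at a speed independent of the rates.

\begin{lem}\label{lem-sweep}
There are fluxes $X^{(0)}=-\bar J,X^{(1)},\ldots,X^{(2p+1)}$, where $X^{(r)}$ differs from $X^{(r-1)}$ only in the active block, with the following properties. Put $\bar\bc^{(r)}=\bar\bc+G_h^*X^{(r)}$ and $\bar\bmu^{(r)}=\bmu(\bar\bc^{(r)})$.
\begin{enumerate}
\item[\rm(i)] $\|\bar\bc^{(r)}-\bar\bc\|_\infty\le C\eps$ for all $r$.
\item[\rm(ii)] For $r\ge1$, in the active block, $|\bar V^{1/2}G_h\bar\bmu^{(r)}|^2\le C\eps$ pointwise. The residual $\xi^{(r)}=\bar P+X^{(r)}+\bar VG_h\bar\bmu^{(r)}$, restricted to that block, satisfies $\|\xi^{(r)}\|_{\bar V}^2\le C\eps^{2p+1}$.
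\item[\rm(iii)] $\|G_h^*X^{(2p+1)}\|_\infty\le C\eps^{p+1}$ and $\|X^{(2p+1)}\|_{\bar V}^2\le C\eps^{2p+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $X=(X_R,X_U)$. By \eqref{tau}, $X_U^{(0)}=\cO(\tau)$. Property (i) for $r=0$ follows from \eqref{trunc} and \eqref{reg}.

\emph{Reaction stage $r=2j-1$.} Suppose that $X_U=\cO(\tau^j)$, and put $\by=-\nabla_h\cdot X_U=\cO(\tau^j)$. At each $\x$, with componentwise products, we solve
\begin{equation}\label{refR}
\bar\bc\,(e^{\bw}-1)+\sum_l\tau k_l\lambda_l(\bar\bmu)(\bs^l\cdot\bw)\bs^l=\by .
\end{equation}
This is the Euler--Lagrange equation of a function of $\bw$ with positive definite Hessian, which is coercive because $\bar\bc+\by>0$. So the solution exists, is unique and is smooth in $\x$. Multiplying by $\bw$ gives
\[
\min(|\bw|,|\bw|^2)+\sum_l\tau k_l(\bs^l\cdot\bw)^2\le C|\by||\bw| .
\]
For small $\eps$, this is the case $\gamma=0$ of
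\begin{equation}\label{refRbound}
|\pp^\gamma\bw|+\sum_l(\tau k_l)^{1/2}|\bs^l\cdot\pp^\gamma\bw|\le C\tau^j .
\end{equation}
Assume \eqref{refRbound} for derivatives of lower order. Apply $\pp^\gamma$ to \eqref{refR} and multiply by $\pp^\gamma\bw$. The derivative of the first term is $\bar\bc\,e^{\bw}\pp^\gamma\bw+O(\tau^j)$. The terms in which a derivative falls on $\lambda_l$ contribute at most $C\tau^j(\tau k_l)^{1/2}|\bs^l\cdot\pp^\gamma\bw|$. So the square of the left side of \eqref{refRbound} is at most $C\tau^j$ times that left side. This proves \eqref{refRbound} for all $\gamma$.

Set $(X_R)_l=-\tau k_l\lambda_l(\bar\bmu)\,\bs^l\cdot\bw$. Then $\bar\bc^{(r)}=\bar\bc\,e^{\bw}$, $\bar\bmu^{(r)}=\bar\bmu+\bw$ and $\xi^{(r)}=0$. Moreover,
\[
\bs X_R=\bar\bc\,(e^{\bw}-1)-\by=\cO(\tau^j),\qquad \|X_R\|_{\bar V}\le C\tau^j .
\]
The bound on $\phi$ in \eqref{reg} gives $\tau k_l(\bs^l\cdot\bar\bmu)^2\le C\eps$. Together with \eqref{refRbound}, this proves (i) and (ii).

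\emph{Diffusion stage $r=2j$.} With $X_R$ frozen, consider the map
\[
\mathcal T(U)=-\bar V_U\nabla_h\big(\bmu(\bar\bc+\bs X_R-\nabla_h\cdot U)-\bar\bmu\big),
\]
where $\bar V_U=\cO(\tau)$ is the diffusion block of $\bar V$. We have $\mathcal T(0)=\cO(\tau^{j+1})$. If $U,U'=\cO(\tau)$ and $U-U'=\cO(\tau^i)$, then $\mathcal T(U)-\mathcal T(U')=\cO(\tau^{i+1})$. Set $X_U=\mathcal T^p(0)$, the $p$-th iterate. Then
\[
X_U=\cO(\tau^{j+1}),\qquad \xi^{(r)}=X_U-\mathcal T(X_U)=\cO(\tau^{p+j+1}),\qquad \bar\bc^{(r)}-\bar\bc=\cO(\tau^j).
\]
Since $\bar V_U\simeq\tau\le C\eps$, properties (i) and (ii) follow.

Before the last reaction stage, $X_U=\cO(\tau^{p+1})$. That stage has $j=p+1$, which gives (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}
Choose a compact interval in $(0,\infty)$, depending only on $B$ and $\bc^\infty$, that contains a fixed neighborhood of the range of every $c_i$. Modify each summand of $F$ outside this interval to obtain a $C^3$ function on $\mathbb R$, with second derivative between two positive constants and with bounded third derivative. Call the resulting density $\tilde F$, and put
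\[
\cH(\be;\bm u)=\big\langle\tilde F(\bm u+\be)-\tilde F(\bm u)-\nabla\tilde F(\bm u)\cdot\be,1\big\rangle\simeq\|\be\|_2^2 .
\]
This is convex in $\be$. Taylor's formula and Young's inequality give
\begin{equation}\label{shift}
\cH(\be+\bv;\bm u')\le(1+C\eps)\cH(\be;\bm u)+C\eps^{-1}\|\bv\|_2^2\qquad\text{if }\|\bm u'-\bm u\|_\infty\le C\eps .
\end{equation}

Let $\be^n=\bc^n-\bar\bc^n$ and $\pi_n=\|P^n-\bar P^n\|_{V^n}^2$, with $\pi_n=0$ for $n\le0$. With $\theta_j=\frac12\sum_{i\ge j}|b_i|\le\frac14$, define
\[
\mathcal E^n=\cH(\be^n;\bar\bc^n)+\sum_{j=1}^L\theta_j\pi_{n+1-j},\qquad \cS_n=\delta^2+\max_{j\le n}\mathcal E^j .
\]
Then $\cS_0=\delta^2$. We prove that there are constants $\eta_0,C_*>0$ such that
\begin{equation}\label{induction}
\cS_n\le\eta_0^2h^d\qquad\Longrightarrow\qquad\cS_{n+1}\le(1+C_*\eps)\cS_n .
\end{equation}
With $\delta_0=\eta_0e^{-C_*/2}$, induction then gives $\cS_n\le e^{C_*}\delta^2$ for all $n\le N_t$, which is the theorem. The constants below are independent of $\eta_0$, once $\eta_0$ is small.

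\medskip
\emph{Consequences of the a priori bound.} Assume that $\cS_n\le\eta_0^2h^d$. Then $\eps^p\le\eta_0$, and the inverse inequality gives $\|\be^j\|_\infty\le C\eta_0$ for $j\le n$. By \eqref{step1} and \eqref{reg},
\begin{equation}\label{extrap}
\|\hat\bmu^{n+1}-\bar\bmu\|_2^2\le C\cS_n,\qquad \|\hat\bmu^{n+1-j}-\bar\bmu\|_\infty\le C(\eta_0+\eps)\quad\text{for }0\le j\le\min(L,n).
\end{equation}
For small $\eta_0$, it follows that $V=V^{n+1}\simeq\bar V$. By \eqref{tau}, also $V^{n+1-j}\le2V$ for these $j$. The Cauchy--Schwarz inequality and $\sum_j|b_j|\le\frac12$ now yield
\begin{equation}\label{history}
\|A^{n+1}-\bar A\|_V^2\le\sum_{j=1}^L|b_j|\,\pi_{n+1-j}\le2\cS_n .
\end{equation}

\medskip
\emph{The error after one sweep.} Let $A$ be any flux with $\|A-\bar A\|_V^2\le2\cS_n$. We claim that the sweep with this $A$ satisfies
\begin{equation}\label{onesweep}
\cH(\bc^{(2p+1)}-\bar\bc;\bar\bc)+\tfrac14\|J^{(2p+1)}-A-\bar P\|_V^2\le\cH(\be^n;\bar\bc^n)+\tfrac12\|A-\bar A\|_V^2+C\eps\cS_n .
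\end{equation}
We first run the sweep with $\tilde F$ in place of $F$, and write $\bmu^{(r)}=\nabla\tilde F(\bc^{(r)})$. With the fluxes of Lemma~\ref{lem-sweep}, set
\[
\be^{(r)}=\bc^{(r)}-\bar\bc^{(r)},\qquad u^{(r)}=J^{(r)}-A-\bar P-X^{(r)},\qquad \Xi^{(r)}=\cH(\be^{(r)};\bar\bc^{(r)})+\tfrac12\|u^{(r)}\|_V^2 .
\]
Here $u^{(0)}=\bar A-A$, and $\|\be^{(0)}-\be^n\|_2\le C\eps\delta$ by \eqref{trunc}. Thus \eqref{shift} gives
\begin{equation}\label{Xi0}
\Xi^{(0)}\le\cH(\be^n;\bar\bc^n)+\tfrac12\|A-\bar A\|_V^2+C\eps\cS_n .
\end{equation}

For $r\ge1$, the increment $u^{(r)}-u^{(r-1)}$ lies in the active block, and
\[
\be^{(r)}-\be^{(r-1)}=G_h^*(u^{(r)}-u^{(r-1)}).
\]
In the active block, \eqref{stage} and Lemma~\ref{lem-sweep}(ii) give
\[
u^{(r)}=-VG_h(\bmu^{(r)}-\bar\bmu^{(r)})+\chi,\qquad \chi=-(V-\bar V)G_h\bar\bmu^{(r)}-\xi^{(r)} .
\]
The rates cancel in the quotient $(V-\bar V)/\bar V$. Its entries are bounded by $C|\hat\bmu^{n+1}-\bar\bmu|$ in the reaction block, and by $C|\mathcal A_h(\hat\bmu^{n+1}-\bar\bmu)|$ in the diffusion block. By Lemma~\ref{lem-sweep}(ii) and \eqref{extrap},
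\[
\|\chi\|_V^2\le C\eps\|\hat\bmu^{n+1}-\bar\bmu\|_2^2+C\eps^{2p+1}\le C\eps\cS_n .
\]
By Lemma~\ref{lem-sweep}(i), we have $\bar\bmu^{(r)}=\nabla\tilde F(\bar\bc^{(r)})$. Convexity of $\cH$ then gives
\begin{align*}
\cH(\be^{(r)};\bar\bc^{(r)})-\cH(\be^{(r-1)};\bar\bc^{(r)})
&\le\big\langle G_h(\bmu^{(r)}-\bar\bmu^{(r)}),\,u^{(r)}-u^{(r-1)}\big\rangle\\
&=\big\langle\chi-u^{(r)},\,V^{-1}(u^{(r)}-u^{(r-1)})\big\rangle\\
&\le\tfrac12\|\chi\|_V^2+\tfrac12\|u^{(r-1)}\|_V^2-\tfrac12\|u^{(r)}\|_V^2 .
\end{align*}
Using \eqref{shift} to pass from $\bar\bc^{(r)}$ to $\bar\bc^{(r-1)}$, we arrive at
\begin{equation}\label{Xir}
\Xi^{(r)}\le(1+C\eps)\,\Xi^{(r-1)}+C\eps\cS_n .
\end{equation}

In particular $\Xi^{(r)}\le C\cS_n$, and so $\|\be^{(r)}\|_\infty\le C\eta_0$ for every $r$. For small $\eta_0$, all $\bc^{(r)}$ take values where $\tilde F=F$. They solve the original stage equations, and by uniqueness the modified sweep is the actual sweep. Finally,
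\[
\bc^{(2p+1)}-\bar\bc=\be^{(2p+1)}+G_h^*X^{(2p+1)},\qquad J^{(2p+1)}-A-\bar P=u^{(2p+1)}+X^{(2p+1)} .
\]
Estimate \eqref{onesweep} follows from \eqref{Xi0}, \eqref{Xir}, \eqref{shift}, Lemma~\ref{lem-sweep}(iii) and the inequality $\frac14\|u+X\|_V^2\le\frac12\|u\|_V^2+\frac12\|X\|_V^2$.

\medskip
\emph{The repeated sweep.} By \eqref{history}, estimate \eqref{onesweep} applies to the first sweep, with $A=A^{n+1}$. Let $J$ be its final flux, and suppose that it raises the free energy. Then \eqref{monotone} forces $\|J-A^{n+1}\|_V<\|A^{n+1}\|_V$. By \eqref{history} and \eqref{onesweep},
\[
\|\bar P\|_V\le\|\bar A\|_V+\|A^{n+1}-\bar A\|_V+\|J-A^{n+1}-\bar P\|_V\le\|\bar A\|_V+C\cS_n^{1/2}.
\]
Insert this into \eqref{anchor}, and absorb $C\eps^{1/2}\|\bar A\|_V$ on the left. The result is
\[
\|\bar A\|_V^2\le C\eps\cS_n\le2\cS_n .
\]
So \eqref{onesweep} also applies with $A=0$, and its term $\frac12\|A-\bar A\|_V^2$ is then at most $C\eps\cS_n$.

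\medskip
\emph{Conclusion.} Whether or not the sweep is repeated, we have shown that
\[
\cH(\be^{n+1};\bar\bc^{n+1})+\tfrac14\pi_{n+1}\le\cH(\be^n;\bar\bc^n)+\tfrac12\sum_{j=1}^L|b_j|\,\pi_{n+1-j}+C\eps\cS_n .
\]
Add $\sum_{j=1}^L\theta_{j+1}\pi_{n+1-j}$ to both sides. Since $\theta_1\le\frac14$ and $\theta_{j+1}+\frac12|b_j|=\theta_j$, we obtain $\mathcal E^{n+1}\le\mathcal E^n+C\eps\cS_n$. This proves \eqref{induction}, and with it Theorem~\ref{thm-main}. \qed

\begin{remark}
By \eqref{reg}, piecewise polynomial interpolation of the values $\bc^n$ in the variable $s$, of degree $p-1$, satisfies the same error bound at every $t\in[0,T]$. All the initial layers are thus resolved by the same $N_t$ steps.
\end{remark}

\section{Concluding remarks}
For mass-action reaction-diffusion systems with detailed balance, an operator splitting scheme has been shown to converge at any prescribed order, uniformly in the speeds of all the reactions. The scheme preserves positivity, the conservation laws and the decay of the original free energy. A hierarchy of partial equilibria gives rate-independent regularity of the exact solution. Alternating minimization of a common functional removes the order reduction of sequential splitting.

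The constants depend on the equilibrium constants and on a positive lower bound for the concentrations, so irreversible limits and vanishing initial data are not covered. For general large data beyond the time given by Theorem~\ref{thm-life}(a), the bound \eqref{H} remains a hypothesis. The convex problem in each stage is assumed to be solved exactly. Nonperiodic boundary conditions, inexact stage solvers and a computational study are left open.

\end{document}
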